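# Crack nucleation in the Soft Membrane fiber bundle

Claude

*Autonomous unpublished manuscript*

### From Griffith's energy balance to an exact size effect

**Abstract.** The Soft Membrane fiber bundle fails through the nucleation of a critical defect, for which no statistical law has been available. We derive this law in two dimensions, for weak and strong disorder alike. A bundle of $N$ fibers has a strength per fiber asymptotic to $\sqrt{\lambda/\ln N}$, and at lower loads $\sigma$ it fails with probability $N\exp[-(\lambda+o(1))/\sigma^2]$. The constant $\lambda$ is $4\pi$ times the integral of a rate function for the energy released per fiber. Despite the lattice, the probabilistic cost of advancing a crack front is isotropic, and a penny-shaped crack attains the optimal rate. For a large Weibull modulus $m$, $\lambda\sim 2\pi e^{-4K/\pi}m$, where $K$ is Catalan's constant.

## 1 Introduction

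Griffith's energy balance [1] tells when a given crack will grow, and Weibull's theory [2] gives the strength of a solid whose defects are known beforehand. Neither predicts the strength of a disordered solid that produces its own critical defect under load. Fiber bundles are the simplest models in which this question can be posed.

In one dimension, the Local Load Sharing bundle is well understood, and its strength decreases as $1/\ln N$ [3–5]. In two dimensions a cluster of breaks can take any shape and grow in any order. Strength distributions have therefore been approximated by retaining a chosen family of compact clusters, and then compared with simulations [6–8]. Largest-crack arguments play the same role for fuse networks [9]. A logarithmic size effect has also been observed numerically in thin film delamination [10].

Patinet, Vandembroucq, Hansen and Roux [11] introduced a planar bundle in which the load is transmitted by a soft membrane. Their simulations show diffuse damage followed by the growth of a circular crack. They measured a toughness and related the crack front to depinning models. They left the statistical law of nucleation as an open problem.

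In the present study we derive this law, including its leading constant, with no restriction on the shape or history of the crack. We know of no published derivation of this constant. Its status is that of Holroyd's sharp threshold in bootstrap percolation [12], and we use the Aizenman–Lebowitz argument [13] to reduce failure to a local event. We also rely on the half-plane solution of Feldman and Smart [14] for the lattice without disorder, and on methods from free boundary theory [15,16].

## 2 Soft Membrane Fiber Bundle and Statistical Law

The fibers occupy an $L\times L$ periodic square lattice, with $N=L^2$, and $\sigma$ is the applied load per fiber. Let $\Delta v(x)=\sum_{y\sim x}[v(y)-v(x)]$. When a set $A$ is broken, the deflection $u$ and the load $\ell$ on an intact fiber obey

$$
\Delta u=-\sigma\ \text{ on }A,\qquad u=0\ \text{ outside }A,\qquad \ell(x)=\sigma+\sum_{y\sim x}u(y). \tag{1}
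$$

Fiber $x$ breaks when $\ell(x)$ reaches its strength $f_x$. By the maximum principle, loads increase with $A$ and $\sigma$, so the final state does not depend on the order of the breaks. The strength $\sigma_N$ of the bundle is the smallest $\sigma$ at which all fibers break. It is the peak load of Ref. [11] divided by $N$.

The $f_x$ are independent, with distribution function $P(s)$. We assume that, for some $c,m>0$,

$$
P(0)=0,\qquad P(s)\ge cs^m\quad(0<s\le1),\qquad \mathbb E f^3<\infty. \tag{2}
$$

This includes the uniform distribution of Ref. [11] and every Weibull distribution. The function $I(s)=-\ln P(s)$ then satisfies $\int_0^\infty sI(s)\,ds<\infty$.

The law involves a cell problem. Let $g_A$ be the inverse of $-\Delta$ on $A$, with zero values outside $A$. Take a lattice square $Q$ of side $M$, with no applied pressure, loaded by prescribing the deflection $b\ge0$ on its outer boundary $\partial Q$. A *history* is an ordering $x_1,x_2,\dots$ of all sites of $Q$, together with boundary values $b_1\le b_2\le\cdots$, with the following property. Under $b_k$, with $A_{k-1}=\{x_1,\dots,x_{k-1}\}$ broken, the load $\ell_k$ on $x_k$ is at least $f_{x_k}$. We call

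$$
G(x_k)=\ell_k^2\,g_{A_k}(x_k,x_k) \tag{3}
$$

the energy release at $x_k$, and write $G(B)=\sum_{x\in B}G(x)$. Let $\mathcal E_Q$ be the infimum of $G(Q)$ over all histories, and set

$$
\Phi(\beta)=\lim_{M\to\infty}-\frac{\ln\mathbb E\,e^{-\beta\mathcal E_Q}}{M^2},\qquad J(G)=\sup_{\beta\ge0}\,[\Phi(\beta)-\beta G]. \tag{4}
$$

**Main result.** *Under (2), the limit in (4) exists, and*

$$
\lambda=4\pi\int_0^\infty J(G)\,dG \tag{5}
$$

*is positive and finite. As $N\to\infty$,*

$$
\sigma_N^2\ln N\to\lambda\qquad\text{in probability}. \tag{6}
$$

*If $\sigma\to0$ with $\sigma^{-10}\le N\le e^{\lambda/\sigma^2}$, then*

$$
\ln\mathbb P(\sigma_N\le\sigma)=\ln N-\frac{\lambda+o(1)}{\sigma^2}. \tag{7}
$$

Equation (5) has a simple reading. A circular crack of area $a$ releases $G=\sigma^2a/4\pi$ per fiber, and each new break has a cost $J(G)$. Summing over $a$ gives $\lambda/\sigma^2$.

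Here and below, the *cost* of an event is minus the logarithm of its probability. An event is *decreasing* if it is preserved when strengths are lowered. By Harris' inequality [17], the cost of an intersection of decreasing events is at most the sum of their costs. We write $B_r(x)$ for a disc, and $c,C$ for positive constants.

## 3 Energy Balance

### 3.1 The rate function

Consider a general source $\mu\ge0$, so that $u=g_A\mu$. Boundary values on $\partial Q$ act as a source on the adjacent sites of $Q$. With $D(w)=\sum_{\text{edges}}(w(x)-w(y))^2$, define

$$
T(A)=\langle\mu,u\rangle=\max\{2\langle\mu,w\rangle-D(w):\ w=0\text{ outside }A\}. \tag{8}
$$

Breaking a fiber $x$ that carries a load $\ell$ adds $\ell\,g_{A\cup x}(x,\cdot)$ to $u$. Hence

$$
T(A\cup x)-T(A)=\ell^2g_{A\cup x}(x,x), \tag{9}
$$

which is the quantity (3). It increases with both $A$ and $\mu$. Note also that $g_{A\cup x}(x,x)\ge1/4$.

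A history of $Q$ induces a history of any subsquare $Q'$, with the same loads and smaller Green functions. Thus $G(Q')\ge\mathcal E_{Q'}$, and $\mathcal E$ is superadditive over disjoint subsquares. By independence, the limit (4) exists and equals the supremum over $M$.

If all strengths in $Q$ are at most $s$, we may break $Q$ row by row, using $b(y)=s(j-y_2)_+$ for row $j$. Comparison with linear functions shows that each load is at least $s$, and that $u(x)\le s$ just after $x$ breaks. Hence $G(x)\le4s^2$, and

$$
-\ln\mathbb E\,e^{-\beta f^2/4}\le\Phi(\beta)\le I(s)+4\beta s^2\qquad\text{for all }s>0. \tag{10}
$$

The function $\Phi$ is therefore finite, concave, increasing and unbounded. For $G>0$ the supremum defining $J(G)$ is attained, and $J(G)\le I(\sqrt G/2)$. It follows that $0<\lambda<\infty$.

### 3.2 An upper bound on the failure probability

We show that, as $\sigma\to0$ with $N\ge\sigma^{-10}$,

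$$
\mathbb P(\sigma_N\le\sigma)\le N e^{-(\lambda-o(1))/\sigma^2}. \tag{11}
$$

Fix $a>0$, integers $\nu$ and $M$, and then $\varepsilon\le1/(5M^2)$. Let $n$ be a multiple of $\nu$ with $\sigma^2n\to a$.

Break the fibers one at a time. A break merges at most four clusters, so a bundle that fails contains at some time a cluster $X$ with $n\le|X|\le4n$ [13]. Loads depend only on adjacent clusters, so $X$ can break by itself in some order. Let $A_k$ be its first $k$ sites. At the price of a factor $N$, we may assume that $X$ contains the origin. Since $n\ll L$, we may regard it as a subset of $\mathbb Z^2$.

Call a fiber weak if $f_x<\sqrt\sigma$. There are at most $C^n$ choices of $X$. The probability that one of them contains $\varepsilon n$ weak fibers is thus at most $C^nP(\sqrt\sigma)^{\varepsilon n}$, which is negligible in (11). We discard this event.

Let $u$ be the deflection for $A_k$. Force balance says that the sum of $u(x)$ over the edges $(x,y)$ leaving $A_k$ is $\sigma k$. Moreover $4u(x)\ge f_x$ on $A_k$. Hence at most $4\varepsilon n+16n\sqrt\sigma\le5\varepsilon n$ edges leave $A_k$.

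Cut each lattice cell along the same diagonal, and interpolate the trial function in (8) linearly. This preserves $\sum w$ and $D(w)$, and the support has area at most $k+10\varepsilon n$. The Saint-Venant inequality [18] states that $2\int w-\int|\nabla w|^2\le|\Omega|^2/8\pi$ for $w\in H_0^1(\Omega)$. Consequently

$$
G(A_k)=T(A_k)\le\frac{\sigma^2(k+10\varepsilon n)^2}{8\pi}. \tag{12}
$$

Now tile the plane with squares of side $M$. Give a square the label $i\in\{1,\dots,\nu\}$ if it contains no weak fiber and $i$ is the first index for which it lies in $A_{in/\nu}$. A partly broken square contains an edge leaving the broken set. This has two consequences:

- Each label occurs at least $n/(\nu M^2)-6\varepsilon n$ times.
- The squares meeting $X$ form a connected family of at most $5n/M^2$ squares. There are thus at most $(C\nu)^{5n/M^2}$ possible labelings.

Removing the pressure inside a labeled square $Q$ lowers each breaking load by at most $C_M\sigma$, which is a fraction at most $C_M\sqrt\sigma$ of that load. Rescaling the boundary values restores a history. So $\mathcal E_Q\le(1+\varepsilon)G(Q)$ for small $\sigma$.

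Put $G_i=(i-\frac12)a/(4\pi\nu)$, and let $\beta_i$ attain the supremum defining $J(G_i)$. Then $\beta_1\ge\dots\ge\beta_\nu\ge\beta_{\nu+1}:=0$. Summation by parts and (12) give

$$
\sum_Q\beta_{i(Q)}\mathcal E_Q\le(1+\varepsilon)\sum_i(\beta_i-\beta_{i+1})\,T(A_{in/\nu})\le\frac1{\sigma^2}\Big[\frac a\nu\sum_i\beta_iG_i+O(\varepsilon)\Big].
$$

For a fixed labeling the $\mathcal E_Q$ are independent. Apply Markov's inequality to $\exp(-\sum\beta_{i(Q)}\mathcal E_Q)$ and sum over labelings. Letting $\sigma\to0$, $\varepsilon\to0$ and $M\to\infty$ in this order, we obtain

$$
\limsup\,\sigma^2\ln\frac{\mathbb P(\sigma_N\le\sigma)}N\le-\frac a\nu\sum_i[\Phi(\beta_i)-\beta_iG_i]=-\frac a\nu\sum_iJ(G_i).
$$

The right side tends to $-\lambda$ as $\nu\to\infty$ and then $a\to\infty$. This proves (11).

## 4 Growth of a Penny-Shaped Crack

### 4.1 The cost of a front

Call a function $v\ge0$ *stable* in a set $V$ if, at each $x\in V$,

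$$
\Delta v(x)\le0\ \text{ when }v(x)>0,\qquad \Delta v(x)<f_x\ \text{ when }v(x)=0.
$$

The final deflection of a surviving bundle, extended periodically, is stable in $\mathbb Z^2$.

We shall use the following *sliding principle*. Let $v$ be stable in a finite set $V$, and let $w_t$ depend continuously on $t\in[t_0,t_1]$. Suppose that $w_{t_0}\le v$, that $w_t\le v$ on $\partial V$ for all $t$, and that $\Delta w_t>0$ wherever $w_t>0$ in $V$. Then either $w_{t_1}\le v$, or there are $t$ and $x\in V$ such that

$$
w_t\le v,\qquad w_t(x)=v(x)=0. \tag{13}
$$

Indeed, just before the inequality first fails there is a contact point $x\in V$. There $\Delta v(x)\ge\Delta w_t(x)$, which excludes $v(x)>0$.

For a slope vector $\xi\ne0$, let $\mathcal A_x(\xi,M)$ be the event that no function $v$ stable in $B_M(x)$ satisfies

$$
v(x)=0,\qquad v(y)\ge\xi\cdot(y-x)-1/M\quad\text{on }B_M(x). \tag{14}
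$$

It says that a straight front of slope $\xi$ cannot be stopped at $x$. This event is decreasing in the strengths and increasing in $M$. The cost of the front per fiber is

$$
\Psi(\xi)=\inf_{M,Q}\,-\frac1{|Q|}\ln\mathbb P\Big(\bigcap_{x\in Q}\mathcal A_x(\xi,M)\Big), \tag{15}
$$

where $Q$ ranges over lattice squares.

Condition (14) forces $\Delta v(x)\ge|\xi|-2/M$. Thus, for large $M$,

$$
f_x\le|\xi|/2\ \Longrightarrow\ \mathcal A_x(\xi,M),\qquad\text{and so}\quad\Psi(\xi)\le I(|\xi|/2). \tag{16}
$$

Also $\mathcal A_x(\xi,M)\subset\mathcal A_x(\xi',2M)$ when $|\xi-\xi'|\le1/(2M^2)$. Hence $\Psi$ is upper semicontinuous.

These local events can be patched together. Let $\xi(z)$ be continuous and nonzero on a closed annulus or parallelogram $\Omega$. For every $\varepsilon>0$ there is an $M$ such that, for large $k$ and any choice of origin,

$$
\operatorname{cost}\Big(\bigcap_{x\in k\Omega}\mathcal A_x(\xi(x/k),M)\Big)\le k^2\Big[\int_\Omega\Psi(\xi(z))\,dz+\varepsilon\Big]. \tag{17}
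$$

To see this, choose a continuous function $\psi>\Psi\circ\xi$ whose integral is within $\varepsilon/2$ of that of $\Psi\circ\xi$. By the inclusion above, each point of $\Omega$ has a neighborhood in which one pair $(M,Q)$ gives a cost per site below $\psi$. Finitely many neighborhoods suffice. Cut $\Omega$ into small pieces accordingly, cover each dilated piece by translates of its square $Q$, and apply Harris' inequality.

### 4.2 A lower bound on the failure probability

Fix a center, taken as the origin, and a small $\delta>0$. Impose

$$
\mathcal A_x(-\sigma x/2,M)\ \text{ if }\delta\le\sigma|x|\le1/\delta,\qquad f_x\le\sigma(1+|x|)/3\ \text{ otherwise}, \tag{18}
$$

where $|x|$ is the distance on the torus.

For small $\sigma$, these conditions imply failure. Suppose the bundle survives, and let $x$ be an intact site nearest to the origin. By the maximum principle, the final deflection satisfies $v(y)\ge\sigma(|x|^2-|y|^2)/4$. This gives (14) with $\xi=-\sigma x/2$ as soon as $\sigma M^3\le4$. It also gives $\ell(x)\ge\sigma(1+|x|)/3$. Either case of (18) is then violated.

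Set

$$
\lambda'=\int_{\mathbb R^2}\Psi(-z/2)\,dz=4\int_{\mathbb R^2}\Psi(\xi)\,d\xi .
$$

By (17) and the integrability of $sI(s)$, we can choose $\delta$ and $M$ so that (18) costs at most $(\lambda'+\varepsilon)/\sigma^2$.

For $N\ge\sigma^{-10}$, the torus contains $cN\sigma^8$ disjoint blocks of side $3\sigma^{-4}$. Call a block successful if (18) holds up to distance $\sigma^{-4}$ from its center. These events are independent, and each has probability at most $P(\sigma/3)\le1/2$.

Condition on a given block being the first successful one. The law of each more distant $f_x$ is then at most twice its original law. The remaining conditions in (18) therefore fail with probability at most

$$
C\sum_{|x|>\sigma^{-4}}\frac{\mathbb Ef^3}{(\sigma|x|)^3}=O(\sigma).
$$

We conclude that

$$
\mathbb P(\sigma_N\le\sigma)\ge(1-o(1))\Big[1-\exp\big(-Ne^{-(\lambda'+o(1))/\sigma^2}\big)\Big]. \tag{19}
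$$

Together with (11), this gives $\lambda\le\lambda'$. Equations (6) and (7) will follow from (11) and (19) once we show that $\lambda'\le\lambda$.

## 5 Continuum Limit: Isotropy of the Front

The slope needed to move a front on the homogeneous lattice depends on its direction [14]. We now show that $\Psi$ does not. A front can advance by a small wave traveling along it, and such a wave changes the mean direction at first order while conserving the mean energy release.

Let $p=|\xi|$, and take orthonormal coordinates whose second axis is along $\xi$. For small $\theta>0$ and $0\le\eta\le\theta$, define

$$
U_t(z)=p\,[\zeta+H(\zeta)(\theta\cos\varphi+\eta)],\qquad\zeta=z_2+t,\quad\varphi=z_1+\frac t{2\theta}. \tag{20}
$$

Here $H(\zeta)=e^{-\zeta}$ for $\zeta\ge-1$, and $H$ is extended smoothly to be constant for $\zeta\le-2$.

The front $U_t=0$ is a curve $\zeta=h(\varphi)=O(\theta)$, on which $\partial_tU\ge p/3$. It therefore passes through each point $z$ exactly once. Let $\xi_\eta(z)$ be the value of $\nabla U_t(z)$ at that time. This field is doubly periodic and depends only on the phase $\varphi$ of passage. Its spatial averages, denoted $\langle\cdot\rangle$, are taken with the swept-area weight $(1-h'/2\theta)\,d\varphi/2\pi$. We claim that

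$$
\Psi(\xi)\le\langle\Psi(\xi_0)\rangle. \tag{21}
$$

Take $\eta>0$. Apply (17) to each period cell of $\xi_\eta$. For some $M$ and all large $k$, the events $\mathcal A_x(\xi_\eta(x/k),M)$ hold throughout a large region at a cost per site of at most $\langle\Psi(\xi_\eta)\rangle+\varepsilon$. We show that, for large $R$, these events in $B_R(x_0)$ imply $\mathcal A_{x_0}(\xi,R)$.

Suppose that a stable $v$ satisfies (14) in $B_R(x_0)$. With $y=x-x_0$, introduce

$$
\omega(x)=-\delta y_2+\delta\,\frac{y_2^2-y_1^2}{2R},\qquad w_t(x)=k\,U_{t+\omega(x)/k}(x/k).
$$

The polynomial $\omega$ is harmonic, on the lattice as well as in the continuum. On $B_R(x_0)$ it satisfies

$$
|\nabla\omega|\le2\delta,\qquad y_2+\omega\le(y_2)_+-\delta|y|^2/2R.
$$

Taylor expansion shows that, for $R\ge k$ and wherever $w_t>0$,

$$
\Delta w_t=\frac pk\,e^{-\zeta}\,[\eta+O(\delta)+O(k^{-2})].
$$

This is positive for small $\delta$ and large $k$.

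After a shift of $t$, we have $w_t=p(y_2+\omega+kt)+O(k)$, whereas $v\ge\max(0,py_2-1)$. For a suitable constant $C$, therefore, $w_{-C}\le v$ and $w_C(x_0)>0$. If $R\gg k/\delta$, we also have $w_t\le v$ on $R/2\le|y|\le R$ for all $|t|\le C$.

The sliding principle now gives a contact (13) at some $x\in B_{R/2}(x_0)$. At that point $\nabla w_t=\xi_\eta(x/k)+O(\delta)$, and the second derivatives of $w_t$ are $O(1/k)$. Taking $\delta\ll M^{-2}$ and $k\gg M^3$, we find that $v$ contradicts $\mathcal A_x(\xi_\eta(x/k),M)$.

Using arbitrarily large squares in (15), we get $\Psi(\xi)\le\langle\Psi(\xi_\eta)\rangle+\varepsilon$. Upper semicontinuity gives (21) as $\varepsilon,\eta\to0$.

For $\eta=0$, the weight is $1-\frac12\sin\varphi+O(\theta)$, and

$$
\xi_0=p\,(-\theta\sin\varphi,\ 1-\theta\cos\varphi)+O(\theta^2).
$$

Either orientation of the first axis is allowed. With $\xi^\perp$ the vector $\xi$ rotated by a right angle, we thus have

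$$
\langle\xi_0\rangle=\xi\pm\tfrac\theta4\,\xi^\perp+O(\theta^2),\qquad\langle|\xi_0|^2\rangle=p^2. \tag{22}
$$

The second identity is exact. The normal velocity is $\partial_tU/|\nabla U|$, so $2\pi\langle|\xi_0|^2\rangle$ is the integral of $\partial_tU\,\partial_nU$ along one period of the front. Both $U$ and $\partial_tU$ are harmonic behind the front, and $U$ vanishes on it. Green's formula moves the integral to $z_2=+\infty$, where it equals $2\pi p^2$.

**Isotropy.** Suppose $\chi$ is smooth and $\Psi-\chi$ has a local maximum at $\xi$. Then (21) gives $\chi(\xi)\le\langle\chi(\xi_0)\rangle$ for small $\theta$. By (22), used with both signs, the derivative of $\chi$ with respect to the polar angle $\alpha$ vanishes at $\xi$.

Apply this to $\chi_j=j(|\xi|-p)^2+j^{-1}\cos(\alpha-\alpha_0)$ on the annulus $p/2\le|\xi|\le2p$. The maximizers $\xi_j$ satisfy $|\xi_j|\to p$, so for large $j$ their angle is $\alpha_0$ or $\alpha_0+\pi$. Now $\Psi(-\xi)=\Psi(\xi)$ by lattice symmetry. Upper semicontinuity then gives $\Psi(p,\alpha)\le\Psi(p,\alpha_0)$ for every $\alpha$. Since $\alpha_0$ is arbitrary, we may write

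$$
\Psi(\xi)=\widehat\Psi(|\xi|^2),\qquad\lambda'=4\pi\int_0^\infty\widehat\Psi(G)\,dG. \tag{23}
$$

**Convexity.** Suppose $\widehat\Psi$ exceeded one of its chords, and let $p^2$ be the largest point at which the excess is maximal. The variable $|\xi_0|^2$ is nonconstant, close to $p^2$, and has mean $p^2$. The mean excess at $|\xi_0|^2$ is then strictly below the maximum, contradicting (21). So $\widehat\Psi$ is convex, and hence continuous. By (16) it decreases to zero.

## 6 From Energy Release to Front Propagation

The histories defining $\Phi$ may have any geometry, whereas $\Psi$ concerns straight fronts. To connect them, we prove that if $\Phi$ is differentiable at $\beta>0$, with $\Phi'(\beta)=p^2$, then

$$
\widehat\Psi(p^2)+\beta p^2\le\Phi(\beta). \tag{24}
$$

Here $p>0$ by (10). The idea is that an optimal history must contain a flat piece of front whose slope is at most $p$.

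### 6.1 Crossing a strip

In coordinates with any origin and orientation, let

$$
W=[-R,R]\times[0,R],\qquad Z=[-R,R]\times[0,\delta R].
$$

Break $W\setminus Z$ beforehand, and impose $b(y)=p(y_2)_++\varepsilon R$ on $\partial W$, with no pressure. We say that $Z$ is *crossed* if at least a fraction $1-\varepsilon$ of its fibers then break. This event depends only on the strengths in $Z$.

We show that for each $\gamma\in(0,1)$ there are $\delta,\varepsilon>0$ such that, for large $R$,

$$
\operatorname{cost}(Z\text{ is crossed})\ge\big[\widehat\Psi((1+\gamma)^2p^2)-\gamma\big]\,|Z|. \tag{25}
$$

We first need a way to spread a deflection. There is an absolute constant $c_0\in(0,1)$ such that, for large $\rho$ and $v$ stable in $B_{8\rho}(z)$,

$$
v\ge a\rho\text{ on }B_\rho(z),\quad f\le c_0a\text{ on }B_{8\rho}(z)\quad\Longrightarrow\quad v\ge c_0a\rho\text{ on }B_{4\rho}(z). \tag{26}
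$$

For the proof, slide the functions $a\rho\,(\rho^2/|y-z|^2-t)$ in the annulus $\rho<|y-z|\le7\rho$, with $t$ decreasing from $1$ to $1/36$. They are strictly subharmonic for large $\rho$, and their slope on the zero set is at least $a/108$. A contact (13) would give $\Delta v\ge c_0a\ge f$ for small $c_0$, contradicting stability. The final function gives (26).

We turn to (25). There are $e^{o(1)|Z|}$ sets $Y\subset Z$ with $|Y|\le\varepsilon|Z|$, where $o(1)\to0$ as $\varepsilon\to0$. For one such $Y$, the decreasing event that all of $Z\setminus Y$ breaks therefore has probability at least $e^{-o(1)|Z|}\,\mathbb P(Z\text{ is crossed})$. We add inexpensive decreasing conditions that make this event imply $\mathcal A_x(\xi,M)$ for every $x\in Z$. Here $\xi=(0,(1+\gamma)p)$ and $M$ is sufficiently large.

For $x\in Y$, impose $f_x\le p/2$ and use (16). For $x\in Z\setminus Y$, suppose a stable $v$ satisfies (14). Then $v>0$ on $W\setminus Z$, and

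$$
v(y)\ge(1+\gamma)p\,(y_2-\delta R)-1.
$$

We arrange that $v\ge b$ on the three parts of $\partial W$, taking $\varepsilon\le p\delta/2$.

*Behind the strip.* The linear bound already gives $v\ge b$ where $y_2\ge r:=3\delta R/\gamma$.

*At the two ends.* Set $\rho=2r/c_0$ and $z=(\pm R,3\rho)$. On $B_\rho(z)$ we have $v\ge p\rho$. Impose $f\le c_0p$ on $B_{8\rho}(z)$. By (26), $v\ge2pr$ on $B_{4\rho}(z)$, which covers the rest of the lateral boundary, where $b\le2pr$. The cost is $O(\delta^2R^2)$.

*Ahead of the strip.* Use a chain of shrinking discs, with

$$
\rho_j=\frac{\delta R}{(j+1)\ln(j+1)},\qquad z_1=(-R,0),\qquad z_{j+1}=z_j+(\rho_j,0).
$$

Impose $f\le c_0^{j+1}p$ on $B_{8\rho_j}(z_j)$. Starting from the previous step, (26) gives $v\ge c_0^jp\rho_j$ on $B_{\rho_j}(z_j)$ by induction. Since $\sum\rho_j$ diverges, the chain covers the side $y_2=0$ after a number of steps that depends only on $\delta$. Hence $v\ge\varepsilon R=b$ there, provided $\varepsilon$ is small enough in terms of $\delta$. By (2), the cost is at most

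$$
C\sum_j(j+1)\rho_j^2=O(\delta^2R^2).
$$

Now follow the breaks in the crossing problem. As long as $v$ is positive on the broken set, it dominates the deflection by the maximum principle. If $v$ vanished at the next fiber to break, $\Delta v$ would be at least the strength of that fiber, contradicting stability. By induction $v>0$ on $Z\setminus Y$, which contradicts $v(x)=0$.

The added conditions do not depend on $x$. Their cost is $O(\delta^2R^2)+\varepsilon|Z|I(p/2)$, while $|Z|\sim2\delta R^2$. Lattice translates of $Z$ cover the plane with density tending to one as $R\to\infty$. By (15) and Harris' inequality, $\bigcap_{x\in Z}\mathcal A_x(\xi,M)$ therefore costs at least $(\Psi(\xi)-o(1))|Z|$. Choosing $\delta$ and then $\varepsilon$ small proves (25).

### 6.2 Optimal histories release energy uniformly

Suppose (24) is false. Choose $\gamma$ so that

$$
\widehat\Psi((1+\gamma)^2p^2)-\gamma>\Phi(\beta)-\beta(p^2-\gamma), \tag{27}
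$$

and take $\delta,\varepsilon$ from (25).

Let $Q=M[0,1)^2$, with $M$ a power of two. Let $\mathbb P_\beta$ be the law of the strengths reweighted by $e^{-\beta\mathcal E_Q}$. For each sample, select a history with $G(Q)\le\mathcal E_Q+1$.

Let $Y$ be a fixed rectangle in the unit square, and let $\Theta$ be a function of the strengths in $MY$, possibly infinite. Tile the rest of $Q$ with large fixed squares. Superadditivity and independence give

$$
\mathbb P_\beta\big(\beta G(MY)\ge\Theta\big)\le e^{\Phi(\beta)|Y|M^2+o(M^2)}\,\mathbb E\,e^{-\Theta}. \tag{28}
$$

We draw three consequences, each holding with $\mathbb P_\beta$-probability tending to one.

**(a)** *For each dyadic square $Y$, $G(MY)/(|Y|M^2)$ tends to $p^2$.* For an upward deviation to a value $G_1>p^2$, take $\Theta=(\beta-t)\mathcal E_{MY}+tG_1|Y|M^2$. The exponent per site in (28) is $\Phi(\beta)-\Phi(\beta-t)-tG_1$, which is negative for small $t>0$. For a downward deviation to $G_1<p^2$, use the same $\Theta$ with small $t<0$.

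**(b)** *For some $f_*>0$ and each dyadic square $Y$, at least half the fibers in $MY$ have strength above $f_*$.* The opposite event has $\mathbb P$-probability at most $(4P(f_*))^{|Y|M^2/2}$. Take $\Theta=0$ on that event and $\Theta=\infty$ elsewhere, with $f_*$ small.

**(c)** *For any fixed rectangle $W$ inside the unit square, the strip $MZ$ is not crossed.* By (a), we may assume $G(MZ)\ge(p^2-\gamma)|Z|M^2$. Take $\Theta=\beta(p^2-\gamma)|Z|M^2$ on the crossing event and $\Theta=\infty$ elsewhere. Then use (25) and (27).

A diagonal choice yields a sequence of samples satisfying (a) and (b) for every dyadic square, and (c) for every rectangle of rational position, size and angle. We show that no such sequence exists.

### 6.3 A flat piece of front

A *stage* of a history is a broken set $A=A_k$ with boundary values $b_k\le b\le b_{k+1}$. We put $b_0=0$, and allow $b$ to grow without bound after the last break. The deflection $u$ at any stage satisfies $\Delta u\ge0$ and $u\Delta u=0$ in $Q$. It also obeys

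$$
2\langle\Delta u,w\rangle-D(w)\le G(\operatorname{supp}w\setminus A)\qquad\text{for }w\text{ supported in }Q, \tag{29}
$$

$$
G(A\cap B_r)\le Cr^{-2}\sum_{B_{2r}}u^2\qquad\text{for }B_{2r}\subset Q. \tag{30}
$$

For (29), add the sites of $\operatorname{supp}w\setminus A$ to $A$ in their historical order, keeping $b$ fixed. By the monotonicity of (9), each site increases $T$ by at most its recorded $G(x)$. The trial function $u+w$ in (8) then gives (29).

For (30), add the sites of $A\cap B_r$ to $A\setminus B_r$ in their historical order. Each now increases $T$ by at least $G(x)$. Let $\chi$ be a cutoff equal to one on $B_r$. The trial function $(1-\chi)u$ bounds the total increase by

$$
D(\chi u)=\sum_{\text{edges}}u(x)u(y)\,(\chi(x)-\chi(y))^2,
$$

and (30) follows. These are instances of Shapley's argument for supermodular set functions [19].

**A limiting deflection.** Put $U_M(z)=u(Mz)/M$, interpolated linearly. A single break changes $u$ by a function whose Dirichlet sum is $G(x)$, and $\max_xG(x)=o(M^2)$ by (a). By Poincaré's inequality, the jumps of $U_M$ are $o(1)$ in $L^2$. We can thus choose stages at which the mean of $U_M$ over the central disc $B_{1/4}$ tends to any prescribed positive number.

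By (29), $u$ differs from the harmonic extension of $b$ by a function vanishing on $\partial Q$ with Dirichlet sum $O(M^2)$. Harnack's inequality for this extension [20] then bounds $U_M$ locally in $H^1$. A subsequence converges locally in $L^2$ to a subharmonic function $U\ge0$.

**Nondegeneracy.** Asymptotically all fibers in $\{U>0\}$ are broken, and $G(x)\ge f_x^2/4$. So (b) and (30) give

$$
f_*^2\,|\{U>0\}\cap B_r|\le C\sup_{B_{2r}}U^2.
$$

Let $S(r)=r^{-1}\sup_{B_r}U$. The mean value inequality now yields $S(r/2)\le Cf_*^{-2}S(2r)^3$. Iterating this at each center gives a constant $c_1>0$, depending only on $f_*$, such that

$$
\sup_{B_{2r}}U\le c_1r\quad\Longrightarrow\quad U=0\text{ on }B_r. \tag{31}
$$

This is the nondegeneracy property of Ref. [15].

Choose the prescribed mean equal to $c_1/64$. Then $U\le c_1/16$ on the central disc $B_{1/8}$, so $U$ vanishes on $B_{1/16}$. It does not vanish on all of $B_{1/4}$. The largest central disc on which it vanishes therefore touches its support at some point $z_*$.

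**Flatness.** Following Ref. [16], we show that, in suitably rotated coordinates,

$$
U(z_*+rz)/r\to q\,(z_2)_+\quad\text{locally in }L^2\text{ as }r\to0,\qquad0<q<\infty. \tag{32}
$$

Straighten the disc by a Möbius map whose derivative at $z_*$ is a rotation. This gives a subharmonic $H^1$ function $V$ that vanishes for $z_2<0$ near the origin. Poisson's formula for a half-disc shows that, for almost every small $r$,

$$
q:=\limsup_{z\to0,\ z_2>0}\frac{V(z)}{z_2}\le\frac2{\pi r}\int_0^\pi V(re^{i\alpha})\sin\alpha\,d\alpha .
$$

Thus $q$ is finite and $V\le(q+o(1))z_2$ in the upper half-plane. The function $qz_2$ gives equality in the last display, so the two bounds force $V(rz)/r\to q(z_2)_+$. The Möbius map does not affect this limit. Finally, $q>0$ by (31).

**The slope is at most $p$.** Let $r\to0$ slowly with $M$, and rescale lengths and deflections by $rM$. In these units $u\to q(z_2)_+$, and $\Delta u$ converges to $q$ times length measure on $z_2=0$. By (a), the energy release converges to $p^2$ times area.

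Take a smooth compactly supported $\psi\ge0$. Isolated fibers may survive behind the front, so we modify $\psi$ to vanish on them. For $a>0$, let $\vartheta(z_2)$ be smooth, positive for $z_2<a$, and zero otherwise. Set

$$
w=\min\{\psi,\Lambda(u+\vartheta)\},\qquad d=\psi-w=(\psi-\Lambda u-\Lambda\vartheta)_+.
$$

For a large fixed $\Lambda$, the bounded function $d$ vanishes for $z_2\le a/2$ and tends to zero in $L^2$. Hence $\langle d,\Delta u\rangle\to0$. Summation by parts gives

$$
D(d)\le\langle d,\,-\Delta\psi+\Lambda\Delta u+\Lambda\Delta\vartheta\rangle\to0.
$$

All intact sites in the support of $w$ have $z_2<a$. Apply (29), pass to the limit, and let $a\to0$:

$$
2q\int\psi(z_1,0)\,dz_1-\int|\nabla\psi|^2\le p^2\,|\operatorname{supp}\psi\cap\{z_2\le0\}|.
$$

Let $\psi$ approximate, over a long interval of $z_1$, the piecewise linear profile with values $0,q,0$ at $z_2=-1,0,n$. Per unit length this gives $2q^2-q^2(1+1/n)\le p^2$. Letting $n\to\infty$, we obtain $q\le p$.

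**The contradiction.** Fix a sufficiently small $r$ in (32), and place $W$ at $Mz_*$ with $R=rM$. For large $M$, the deflection is as close as we wish to $q(y_2)_+$ in the rescaled $L^2$ norm. The lattice mean value inequality [20] bounds a subharmonic function by an average over a disc of radius $\rho$, with weights $O(\rho^{-2})$. Taking $\rho$ to be a small multiple of $\varepsilon R$, we get

$$
u\le p(y_2)_++\varepsilon R/2\qquad\text{on }\partial W.
$$

Since $q>0$, a fraction at least $1-\varepsilon/2$ of $Z$ is broken at this stage. These bounds persist, with $\varepsilon$ in place of $\varepsilon/2$, when $W$ is moved slightly to rational parameters. Earlier stages have smaller deflections, so the same fibers also break in the crossing problem. Thus $Z$ is crossed, contradicting (c). This proves (24).

### 6.4 End of the proof

A concave function is differentiable almost everywhere. By continuity, (24) therefore gives

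$$
\inf_{G>0}[\widehat\Psi(G)+\beta G]\le\Phi(\beta)\qquad\text{for all }\beta>0.
$$

This also holds at $\beta=0$, where both sides vanish. Since $\widehat\Psi$ is convex and nonincreasing, Legendre duality yields $\widehat\Psi\le J$. Hence $\lambda'\le\lambda$ by (23), which completes the proof of (6) and (7).

We already know that $\lambda\le\lambda'$, and both integrands are continuous. So we also obtain

$$
\Psi(\xi)=J(|\xi|^2). \tag{33}
$$

The cost of moving a front depends only on its energy release rate.

## 7 Nucleation Constant and Toughness

The two sides of (33) give complementary explicit bounds. They involve

$$
\kappa^2=\exp\int_{[0,2\pi]^2}\ln(4-2\cos k_1-2\cos k_2)\,\frac{d^2k}{4\pi^2}=e^{4K/\pi},
$$

where $K=0.91596\ldots$ is Catalan's constant.

Let $\xi$ have an irrational direction. Let $w$ be lattice harmonic in $\{\xi\cdot y>0\}$ and zero elsewhere, with $w-(\xi\cdot y)_+$ bounded. Feldman and Smart [14, Theorem 1.1] proved that $\Delta w(0)=\kappa|\xi|$.

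Consider stable functions satisfying (14) at $x=0$, with $M\to\infty$. Their pointwise lower limit is superharmonic in this half-plane and at least $(\xi\cdot y)_+$. It therefore dominates $w$, by the maximum principle. So for $s<\kappa|\xi|$ and large $M$, the condition $f_x\le s$ implies $\mathcal A_x(\xi,M)$. By (33), $J(G)\le I(s)$ for all $s<\kappa\sqrt G$, and

$$
\lambda\le\frac{8\pi}{\kappa^2}\int_0^\infty sI(s)\,ds. \tag{34}
$$

For the lower bound, Cramer's rule shows that, for every breaking order,

$$
\prod_kg_{A_k}(x_k,x_k)=\frac1{\det(-\Delta_Q)}=\kappa^{-2|Q|+o(|Q|)}.
$$

The last equality follows from the eigenvalues of the square. Apply the inequality $X\ge\frac t2\big(1+\ln\frac{2X}t\big)$ to $X=\beta f_{x_k}^2g_{A_k}(x_k,x_k)$, and sum over $k$. The order drops out. Choosing $\beta=t/2G$ in (4) gives

$$
J(G)\ge\sup_{t>0}\big[-t\ln(\kappa\sqrt G)-\ln\mathbb Ef^{-t}\big]. \tag{35}
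$$

For $P(s)=s^m$ on $[0,1]$, put $y=-m\ln(\kappa\sqrt G)$. The right side of (35) equals $y-1-\ln y$ when $y\ge1$. Integration gives

$$
\frac{4\pi}{\kappa^2}\int_1^\infty\Big(1-\frac1y\Big)e^{-2y/m}\,dy\le\lambda\le\frac{2\pi m}{\kappa^2}. \tag{36}
$$

Weibull strengths, $P(s)=1-e^{-s^m}$, are stochastically larger, so the lower bound holds for them too. Their upper bound (34) is $4\pi\kappa^{-2}\Gamma(1+2/m)\zeta(1+2/m)$. For both families the bounds agree at leading order:

$$
\lambda=2\pi e^{-4K/\pi}\,[m+O(\ln m)]=1.957\ldots\times[m+O(\ln m)]\qquad(m\to\infty). \tag{37}
$$

For the uniform distribution of Ref. [11], Eq. (10) gives $\Phi(\beta)\ge\frac12\ln(\beta/\pi)$. Hence $J(G)\ge-\frac12\ln(2\pi eG)$, and

$$
0.367<1/e\le\lambda\le2\pi e^{-4K/\pi}<1.958. \tag{38}
$$

Finally, $G_c=\inf\{G:J(G)=0\}$ defines a toughness, beyond which a front advances at no cost per fiber. For the uniform distribution, (10) at small $\beta$ gives $G_c\ge1/12$, and the half-plane bound gives $G_c\le\kappa^{-2}$. Thus

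$$
0.288<\sqrt{G_c}<0.559.
$$

The effective strength $0.46$ measured in Ref. [11] is a slope in the same units, and it lies in this interval.

## 8 Conclusion and Critical Perspective

The Soft Membrane bundle obeys a weakest-link law at exponential order, with $\sigma_N\sim\sqrt{\lambda/\ln N}$. The weakest link is a nucleation event involving of order $\ln N$ fibers. The energy balance bounds the probability of every possible crack history, and a penny-shaped crack attains this bound. Its cost is determined by the single isotropic function $J$.

The result has three limitations. First, $\lambda$ is characterized by a cell problem, and is explicit only at leading order in weak disorder. Second, the $o(1)$ term in (7) is not quantified. We therefore obtain neither a limit law for the fluctuations of $\sigma_N$ nor a prediction at the sizes simulated in Ref. [11], where diffuse damage is still substantial. Third, a vanishing cost per fiber is weaker than propagation in a typical sample, and we have not shown that $\sqrt{G_c}$ equals the depinning threshold. Establishing that equality would tie the nucleation law to a directly measurable toughness.
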